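\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\D}{\mathcal D}
\newcommand{\A}{\mathcal A}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}

\title[Phase transitions in the $L^q$-spectrum]{Phase transitions in the $L^q$-spectrum of self-conformal measures with overlaps for positive $q$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the $L^q$-spectrum of a self-conformal measure need not be differentiable on $(0,1]$. On the line, every convex function vanishing at $1$ with slopes in a fixed range occurs on $(0,1]$ as the spectrum of a measure generated by four $\mathcal C^\infty$-maps with equal weights. Differentiability can fail on a dense set and at $q=1$, and the Hausdorff dimension can be discontinuous in the weights. In the plane, we construct self-similar measures with phase transitions at finitely many prescribed points of $(0,1)$. Finally, we exhibit unbiased Bernoulli convolutions with a phase transition at some $q>2$, which answers a question of Feng.
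\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and statement of main results}

This paper concerns the smoothness, for $q>0$, of the $L^q$-spectrum of self-conformal measures when no separation condition is imposed. An \emph{iterated function system} (IFS) will be a finite family $(T_i)$ of contractions that are either similarities of $\R^d$ or $\mathcal C^\infty$-maps of $[0,1]$ into itself with non-vanishing derivative. Given positive weights $(p_i)$ with sum one, the \emph{self-conformal measure} is the probability measure with $\varrho=\sum p_i\,\varrho\circ T_i^{-1}$. For similarities it is called \emph{self-similar}. Its \emph{$L^q$-spectrum} is
\[
\beta_\varrho(q):=\lim_{n\to\infty}\frac1n\log\sum_{Q\in\D_n}\varrho(Q)^q,\qquad q>0,
\]
where $\D_n$ is the partition into dyadic cubes of side $2^{-n}$ and all logarithms are to base $2$. The limit exists by Peres and Solomyak \cite{PS}. Kesseb\"ohmer and Niemann \cite{KN} extended this, for $q\le1$, to weak Gibbs measures of $\mathcal C^1$-systems on $[0,1]$, and identified the fixed point of $\beta_\varrho$ as the spectral dimension of the Kre\u{\i}n--Feller operator.

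The function $\beta_\varrho$ is convex. A point at which it is not differentiable is called a \emph{phase transition}. Differentiability is a hypothesis in the theorems of Lau and Ngai \cite{LN} and Feng \cite{Fe07} on the multifractal formalism, and it has been verified in many cases. Under the open set condition $\beta_\varrho$ is analytic \cite{CM,Pa}. Feng \cite{Fe03} proved differentiability on $(0,\infty)$ for equicontractive systems of finite type on the line. Barral and Feng \cite{BF21} proved it on $(0,1]$ for all dimensionally regular systems of similarities of $\R^d$. By the recent solution of the exact overlaps conjecture \cite{KK,OA}, these include all systems of similarities of the line without exact overlaps. Shmerkin and Solomyak \cite{SS} showed that $-\beta_\varrho'(1+)=\dim_H\varrho$ for every self-similar measure.

Phase transitions are known to occur at negative $q$ \cite{Fe05,Te}. They also occur at $q>1$ for suitable weights \cite{BF13,Sh}. To our knowledge, no self-conformal measure with a phase transition in $(0,1]$ has been found. For unbiased Bernoulli convolutions, Feng \cite[Section 1]{Fe12} records as open whether the spectrum is always differentiable on $(0,\infty)$. We give negative answers in three settings.
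\begin{itemize}
\item For smooth systems on the line, the spectrum has no regularity on $(0,1)$ beyond convexity, and it can have a phase transition at $q=1$.
\item Phase transitions in $(0,1)$ also occur for self-similar measures in the plane, even for homotheties with rational coefficients.
\item There are explicit algebraic parameters for which the unbiased Bernoulli convolution has a phase transition at a positive $q$.
\end{itemize}

\begin{thm}\label{thm:smooth}
Let $b:[0,1]\to\R$ be continuous and convex, with $b(1)=0$ and
\[
1/5<-b'(1-)\le -b'(0+)\le 2/5 .
\]
There is an IFS of four $\mathcal C^\infty$-maps $T_{a,e}:[0,1]\to[0,1]$, $a,e\in\{0,1\}$, with the following properties. Let $\varrho_p$ be the self-conformal measure giving weight $p/2$ to each $T_{1,e}$ and $(1-p)/2$ to each $T_{0,e}$, and let $\varrho:=\varrho_{1/2}$. Then
\begin{enumerate}
\item $\beta_\varrho=b$ on $(0,1]$;
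\item $-\beta_\varrho'(1+)\le\dim_H\varrho<-\beta_\varrho'(1-)$;
\item $\limsup_{p\to1/2}\dim_H\varrho_p\ge -b'(1-)>\dim_H\varrho$.
\end{enumerate}
\end{thm}

Thus the dimension of a self-conformal measure need not depend continuously on the weights, even when they are all positive. Theorem \ref{thm:smooth} also has a consequence for the upper quantization dimension $D_r(\varrho)$ of order $r>0$.

\begin{cor}\label{cor:dense}
For every countable $F\subset(0,1)$ there is a self-conformal measure $\varrho$ on $[0,1]$ whose set of phase transitions in $(0,1]$ is $F\cup\{1\}$. If $F$ is dense, then $r\mapsto D_r(\varrho)$ is non-differentiable on a dense subset of $(0,\infty)$.
\end{cor}

The maps $T_{a,0}$ and $T_{a,1}$ above agree on part of the attractor. Distinct similarities of the line cannot do this, and our self-similar examples rest on an arithmetic mechanism instead.

\begin{thm}\label{thm:plane}
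Let $J\subset(0,1)$ be a compact interval and $F$ a non-empty finite subset of its interior. There is a self-similar measure $\varrho$ on $\R^2$, generated by homotheties with rational coefficients, such that $\beta_\varrho$ has a phase transition at every point of $F$ and is real analytic at every other interior point of $J$.
\end{thm}

The \emph{Bernoulli convolution} $\mu_\lambda$ is the self-similar measure of $\{\lambda x,\lambda x+1\}$ with equal weights.

\begin{thm}\label{thm:BC}
Let $k\ge8$ be a power of two, $n:=4k-1$, and
\[
P(x):=x^n-(x^{n-1}+\dots+x^{n-k})+(x^{n-k-1}+\dots+x)-1 .
\]
Then $P$ has a root $1/\lambda$ with $2^{-k-1}<2\lambda-1<2^{1-k}$. For this $\lambda$ there is $q_*>2$ such that $\beta_{\mu_\lambda}(q)=1-q$ on $[1,q_*]$ and $q_*$ is a phase transition.
\end{thm}

One step in the proof of Theorem \ref{thm:smooth} uses the idea behind \cite{PS} and \cite[Section 5.2]{KN}. For $q<1$, concavity of $x\mapsto x^q$ makes the moment sums almost supermultiplicative. Hence the limit defining $\beta_\varrho$ exists, and a lower bound along an arbitrarily sparse sequence of scales is a lower bound for that limit. We use this as a construction principle: each stage secures a lower bound at one scale, and later stages change the system only far below that scale. The outcome is a superadditive pressure, which turns out to be essentially arbitrary. In the plane we sum over stopping families of words with the help of an auxiliary Bernoulli measure, as in \cite[Corollary 5.3]{KN}.

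\begin{rem}
Phase transitions for continuous non-H\"older potentials go back to Hofbauer \cite{Ho}, and the flexibility of their pressure functions was established in \cite{KQW,KQ}. Section \ref{sec:open} is an analogue for indicator functions of open sets. In our examples the weights are constant and the overlaps cause all irregularity. Bounding a density by counting separated atoms, as in Lemma \ref{lem:fibre}, is an idea of Garsia \cite{Ga}. Polynomials with a long initial run of coefficients $-1$ were used by Feng and Wang \cite{FW} to produce large local mass. The lower bound for the spectrum is all that we obtain from such a relation; the matching upper bound in Theorem \ref{thm:BC} rests on Shmerkin's theorem \cite{Sh}.
\end{rem}

\begin{rem}
We do not decide whether a self-similar measure on the line can have a phase transition in $(0,1)$, nor whether a self-similar measure in $\R^d$ can have one at $q=1$.
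\end{rem}

\section{The $L^q$-spectrum}

We collect the facts that will be used. For a measure on $\R^d$, the function $\beta_\varrho$ is convex and non-increasing, $\beta_\varrho(1)=0$, and $0\le\beta_\varrho\le d$ on $(0,1]$. For $0<q<1$ and $y_1,\dots,y_m\ge0$ we have
\begin{equation}\label{eq:conc}
\Big(\sum y_i\Big)^q\le\sum y_i^q\le m^{1-q}\Big(\sum y_i\Big)^q .
\end{equation}
As recalled above, the limit defining $\beta_\varrho$ exists for self-conformal measures (\cite{PS}; see also \cite[Proposition 5.9]{KN}). These measures are exact dimensional \cite[Theorem 2.8]{FH}. Consequently, with $H(\varrho,\D_n):=-\sum_{Q\in\D_n}\varrho(Q)\log\varrho(Q)$,
\begin{equation}\label{eq:ent}
\dim_H\varrho=\lim_{n\to\infty}H(\varrho,\D_n)/n .
\end{equation}
For $q>1$, Jensen's inequality gives $\sum\varrho(Q)^q\ge2^{(1-q)H(\varrho,\D_n)}$, and therefore
\begin{equation}\label{eq:right}
-\beta_\varrho'(1+)\le\dim_H\varrho .
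\end{equation}
If $\beta_\varrho>0$ on $(0,1)$, then by Kesseb\"ohmer, Niemann and Zhu \cite{KNZ},
\begin{equation}\label{eq:quant}
D_r(\varrho)=\frac{rq_r}{1-q_r},\qquad\text{where }\beta_\varrho(q_r)=rq_r .
\end{equation}
The next result is due to Shmerkin \cite[Section 6]{Sh}. We quote it in the form given in \cite[Theorem 3.1(ii)]{BF21}.

\begin{thm}\label{thm:Sh}
Let $\lambda\in(0,1)$ be algebraic and $Y_L:=\sum_{l<L}x_l\lambda^l$, where the $x_l$ are independent and uniform on $\{0,1\}$. For $q\ge1$ we have $\beta_{\mu_\lambda}(q)=\max\{1-q,\tau_\lambda(q)\}$, where
\[
\tau_\lambda(q):=\lim_{L\to\infty}\frac{\log\sum_y\PP(Y_L=y)^q}{L\log(1/\lambda)} .
\]
\end{thm}

\section{Open subsets of the shift space and their pressure}\label{sec:open}

Let $\Sigma:=\{0,1\}^\N$, let $\sigma$ be the shift on finite and infinite words, and let $[w]$ be the cylinder of a word $w$. We write $\nu_p$ for the Bernoulli measure giving probability $p$ to the symbol $1$. Put $\nu:=\nu_{1/2}$, $H(p):=-p\log p-(1-p)\log(1-p)$ and $D(p):=1-H(p)$.

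For an open set $W\subset\Sigma$ and a word $w$ of length $n$, set
\[
N_W(w):=\#\{0\le l<n:[\sigma^lw]\subset W\}.
\]
Since $N_W(ww')\ge N_W(w)+N_W(w')$, Fekete's lemma allows us to define, for $s\in[0,1]$,
\begin{equation}\label{eq:Lambda}
\Lambda_W(s):=\lim_{n\to\infty}\frac1n\log\sum_{|w|=n}2^{-n+sN_W(w)}=\sup_{n}\frac1n\log\sum_{|w|=n}2^{-n+sN_W(w)} .
\end{equation}
This function is convex, non-negative and $1$-Lipschitz, and $\Lambda_W(0)=0$. Suppose that $U$ is the union of an increasing sequence of clopen sets $U_j$. Then $N_U=\sup_jN_{U_j}$ by compactness, and hence $\Lambda_U=\sup_j\Lambda_{U_j}$. The $\nu_p$-mean of $N_W/n$ over words of length $n$ is at most $\nu_p(W)$, and it tends to $\nu_p(W)$ if $W$ is clopen. Jensen's inequality with respect to $\nu_p$ thus gives
\begin{equation}\label{eq:var}
\Lambda_W(s)\ge s\,\nu_p(W)-D(p),
\end{equation}
first for clopen and then for open $W$.

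\begin{lem}\label{lem:step}
Let $W$ be clopen, $p\in(0,1/2)$, $\rho\in(0,1)$ and $\delta>0$. There is a clopen set $W'\supset W$ with $\nu_p(W')\ge\rho-\delta$, $\nu(W')\le\nu(W)+\delta$ and
\[
\Lambda_{W'}(s)\le\max\{\Lambda_W(s),\rho s-D(p)\}+\delta\qquad(0\le s\le1).
\]
\end{lem}

\begin{proof}
If $\nu_p(W)\ge\rho$, take $W'=W$. Otherwise, adding small cylinders one at a time, we find a clopen $Y\supset W$ with $\rho-\delta<\nu_p(Y)<\rho$. Let $W$ and $Y$ be unions of cylinders of length $L_0$. Write $D=D(p)$ and $\delta':=\min\{\delta,D\}/2$, and put
\[
G_L:=\big\{u\in\{0,1\}^L: N_Y(u)\le\rho L,\ \nu([u])\le2^{-(D-\delta')L}\nu_p([u])\big\}.
\]
Let $[G_L]$ be the union of the corresponding cylinders. The ergodic theorem gives $\nu_p([G_L])\to1$, while $\nu([G_L])\le2^{-(D-\delta')L}\to0$. Hence $W':=W\cup(Y\cap[G_L])$ has the first two properties for large $L$.

Read a word $w$ of length $n$ from left to right. If the next $L$ letters form a word of $G_L$, cut them off as a \emph{block}; otherwise advance by one letter. This splits $w$ into at most $n/L$ blocks and at most $n/L+1$ \emph{gaps}. At a position $l$ in a gap, other than the last $L$ positions of $w$, the inclusion $[\sigma^lw]\subset W'$ implies $[\sigma^lw]\subset W$. On blocks we use $W'\subset Y$. It follows that
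\[
N_{W'}(w)\le L+\sum_{\text{blocks}}(\rho L+L_0)+\sum_{\text{gaps }v}(N_W(v)+L_0).
\]
Fix the positions of the blocks and sum $2^{-n+sN_{W'}(w)}$ over the corresponding words. Apart from an overall factor $2^{L+L_0(2n/L+1)}$, each block contributes at most $2^{(\rho s-D+\delta')L}$. By \eqref{eq:Lambda}, a gap of length $g$ contributes at most $2^{g\Lambda_W(s)}$. There are at most $\sum_{i\le n/L}\binom ni\le2^{nH(1/L)}$ choices of positions. Therefore
\[
\Lambda_{W'}(s)\le\max\{\Lambda_W(s),\rho s-D\}+\delta'+2L_0/L+H(1/L),
\]
which suffices for large $L$.
\end{proof}

\begin{prop}\label{prop:flex}
Let $\Psi:[0,1]\to\R$ be continuous and convex, with $\Psi(0)=0$, $\rho_0:=\Psi'(0+)>0$ and $\Psi'(1-)\le1$. There is an open set $U\subset\Sigma$ with
\[
\Lambda_U=\Psi\ \text{ on }(0,1),\qquad \nu(U)<\rho_0,\qquad\limsup_{p\to1/2}\nu_p(U)\ge\rho_0 .
\]
\end{prop}

\begin{proof}
Call a clopen set $W$ \emph{admissible} if, for some $c>0$, we have $\Lambda_W(s)\le\Psi(s)-cs$ on $[0,1]$. The empty set is admissible. Let $\mathcal S$ be the open set of all $(p,\rho)\in(0,1/2)\times(0,1)$ with $\rho s-D(p)<\Psi(s)$ on $[0,1]$.

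We claim that if $W$ is admissible, $(p,\rho)\in\mathcal S$ and $\delta$ is small, then the set $W'$ of Lemma \ref{lem:step} is admissible. Choose $s_0\in(0,D(p))$ with $\Psi(s_0)\le(\rho_0+c/2)s_0$. Then $\rho s_0-D(p)<0\le\Lambda_W(s_0)$. For $\delta\le cs_0/4$ we get $\Lambda_{W'}(s_0)\le(\rho_0-c/4)s_0$. By convexity,
\[
\Lambda_{W'}(s)\le(\rho_0-c/4)s\le\Psi(s)-cs/4\qquad(0\le s\le s_0).
\]
On $[s_0,1]$ the continuous function $\max\{\Lambda_W(s),\rho s-D(p)\}$ is strictly smaller than $\Psi$. Hence so is $\Lambda_{W'}$ if $\delta$ is small, and the claim follows.

Take a countable dense set $\mathcal S_0\subset\mathcal S$ and a sequence in which each of its elements occurs infinitely often. Starting from $U_0=\varnothing$, apply the claim along this sequence with $\delta_j\le2^{-j-1}\rho_0$. This yields increasing admissible sets $U_j$. Their union $U$ satisfies $\Lambda_U\le\Psi$ and $\nu(U)\le\rho_0/2$. Moreover, $\nu_p(U)\ge\rho$ for all $(p,\rho)\in\mathcal S_0$. By \eqref{eq:var} and density, $\Lambda_U(s)\ge\rho s-D(p)$ for all $(p,\rho)\in\mathcal S$.

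A supporting line of $\Psi$ at a point of $(0,1)$ has the form $\rho s-D$ with $\rho\in[\rho_0,1]$ and $D\in[0,1)$. The function $D(\cdot)$ maps $(0,1/2)$ onto $(0,1)$. Thus decreasing $\rho$ and increasing $D$ slightly produces a line coming from $\mathcal S$, and $\Lambda_U=\Psi$ on $(0,1)$. The last assertion holds because $\mathcal S\supset(0,1/2)\times(0,\rho_0)$.
\end{proof}

\section{Phase transitions}

We now prove the three theorems in the order in which they were stated.

\subsection{Smooth systems on the unit interval}

The pressure of any open set can be realized geometrically. In the following system, the digit $e$ influences the position of a point exactly when the subsequent digits $a$ form a sequence in $U$.

\begin{prop}\label{prop:real}
Let $U\subset\Sigma$ be open and $\lambda:=1/32$. There is a $\mathcal C^\infty$-function $\varphi$ on $[0,1]$ such that the maps
\[
T_{a,e}(x):=\lambda x+a/2+e\,\varphi(x),\qquad a,e\in\{0,1\},
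\]
form an IFS on $[0,1]$ and, in the notation of Theorem \ref{thm:smooth},
\[
\beta_\varrho(1-s)=\frac{s+\Lambda_U(s)}5,\qquad \dim_H\varrho_p=\frac{H(p)+\nu_p(U)}5\qquad(0<s,p<1).
\]
\end{prop}

\begin{proof}
Write $U=\bigcup_jU_j$, where $\varnothing=U_0\subset U_1\subset\cdots$ and $U_j$ is a union of cylinders of length $L_j$, with $1\le L_1<L_2<\cdots$. Put $V_j:=U_j\setminus U_{j-1}$. For numbers $\eta_i>0$ to be chosen, let $\theta_j:=\sum_{i\le j}\eta_i\one_{V_i}$. For $\xi=(\omega,e)\in\Sigma\times\Sigma$ define
\[
\pi_j(\xi):=\sum_{l\ge1}\lambda^{l-1}\big(\omega_l/2+e_l\,\theta_j(\sigma^l\omega)\big).
\]
We call $\big(\omega_l,\,e_l\theta_j(\sigma^l\omega)\big)_{l\ge1}$ the \emph{$j$-code} of $\xi$. Its symbols are locally constant functions of $\xi$. Note that $\|\pi_j-\pi_{j-1}\|_\infty\le2\eta_j$.

\emph{Step 1: choice of the $\eta_j$.} We arrange inductively that
\begin{equation}\tag{$\mathrm H_j$}
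\pi_j(\xi)=\pi_j(\xi')\quad\text{implies that $\xi$ and $\xi'$ have the same $j$-code.}
\end{equation}
This is clear for $j=0$. Once $(\mathrm H_j)$ holds, compactness gives $g_j\in(0,1)$ such that $|\pi_j(\xi)-\pi_j(\xi')|\ge g_j$ whenever the first symbols of the $j$-codes differ. Shifting, we obtain
\begin{equation}\label{eq:gap}
|\pi_j(\xi)-\pi_j(\xi')|\ge g_j\lambda^n\quad\text{if the $j$-codes differ within the first $n$ symbols.}
\end{equation}
At this point we also fix an integer $n_j\ge j\log(4/g_j)$.

Assume $(\mathrm H_{j-1})$. By compactness there is $\delta_j>0$ such that $|\pi_{j-1}(\xi)-\pi_{j-1}(\xi')|\le\delta_j$ forces the $(j-1)$-codes to agree in their first $L_j+1$ symbols. In particular, the compact sets $\pi_{j-1}(V_j\times\Sigma)$ and $\pi_{j-1}((\Sigma\setminus V_j)\times\Sigma)$ are more than $\delta_j$ apart. Choose a smooth $\chi_j:\R\to[0,1]$ equal to $1$ on the closed $\delta_j/3$-neighbourhood of the first set and to $0$ on that of the second.

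Write $\pi_j=\pi_{j-1}+\eta_j\psi_j$ with $\psi_j(\xi):=\sum_l\lambda^{l-1}e_l\one_{V_j}(\sigma^l\omega)$, and put
\[
B_j:=\Big\{-\frac{\pi_{j-1}(\xi)-\pi_{j-1}(\xi')}{\psi_j(\xi)-\psi_j(\xi')}:\ |\psi_j(\xi)-\psi_j(\xi')|\ge\frac12\Big\}.
\]
If the first $n$ symbols of $\omega$ and $e$ are fixed, then $\pi_{j-1}$ and $\psi_j$ vary by $O(\lambda^n)$, with a constant depending on $j$. So $B_j$ is covered by $16^n$ intervals of length $O(32^{-n})$ and has Lebesgue measure zero. Choose $\eta_j>0$ outside $B_j$ and so small that $2^j\eta_j$ is at most each of the numbers
\[
\lambda^{L_j},\qquad\frac{\lambda}{2(1+\|\chi_j\|_{\mathcal C^j[0,1]})},\qquad\frac{\delta_i}6\quad(1\le i\le j),\qquad\frac{g_i\lambda^{n_i}}6\quad(i<j).
\]

Suppose that $\pi_j(\xi)=\pi_j(\xi')$. Since $4\eta_j\le\delta_j$, the $(j-1)$-codes agree in their first $L_j+1$ symbols. If the first symbols of the $j$-codes differed, we would have $\sigma\omega,\sigma\omega'\in V_j$ and $e_1\ne e_1'$. Then $|\psi_j(\xi)-\psi_j(\xi')|\ge1-\lambda/(1-\lambda)>1/2$, and so $\eta_j\in B_j$, a contradiction. Hence the first symbols agree, and the shifts of $\xi$ and $\xi'$ again have the same image under $\pi_j$. Iteration gives $(\mathrm H_j)$.

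\emph{Step 2: the IFS.} Let $\theta:=\lim\theta_j$, $\pi:=\lim\pi_j$ and $\varphi:=\sum\eta_j\chi_j$. The function $\varphi$ is smooth, with $0\le\varphi\le\lambda/2$ and $|\varphi'|\le\lambda/2$. So the $T_{a,e}$ form an IFS on $[0,1]$. By the choice of the $\eta_j$,
\begin{equation}\label{eq:close}
\|\pi-\pi_{j-1}\|_\infty\le\delta_j/3,\qquad\|\pi-\pi_j\|_\infty\le g_j\lambda^{n_j}/3 .
\end{equation}
The first bound gives $\chi_j(\pi(\xi))=\one_{V_j}(\omega)$, that is, $\varphi(\pi(\xi))=\theta(\omega)$. Therefore $\pi(\omega,e)=T_{\omega_1,e_1}(\pi(\sigma\omega,\sigma e))$. Thus $\pi$ is the coding map of the IFS, and $\varrho_p=(\nu_p\times\nu)\circ\pi^{-1}$.

\emph{Step 3: upper bounds.} Let $|w|=n$ and $\omega\in[w]$. Call $l\ge1$ \emph{decided} if $\sigma^l\omega\in V_j$ for some $j$ with $l+L_j\le n$. The decided $l$ and the corresponding values $\theta(\sigma^l\omega)$ depend only on $w$, and there are at most $N_U(w)$ of them. The other terms $\lambda^{l-1}e_l\theta(\sigma^l\omega)$ add up to at most
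\[
\sum_j\eta_j\sum_{l>n-L_j}\lambda^{l-1}\le2\lambda^n\sum_j\eta_j\lambda^{-L_j}\le2\lambda^n .
\]
Hence $\pi([w]\times\Sigma)$ is covered by $2^{N_U(w)}$ intervals of length $3\lambda^n$. It therefore meets at most $5\cdot2^{N_U(w)}$ elements of $\D_{5n}$. Using \eqref{eq:conc} for the first estimate, we obtain
\[
\sum_{Q\in\D_{5n}}\varrho(Q)^{1-s}\le5\cdot2^{ns}\sum_{|w|=n}2^{-n+sN_U(w)},\qquad
H(\varrho_p,\D_{5n})\le n\big(H(p)+\nu_p(U)\big)+\log5 .
\]
Together with \eqref{eq:ent}, this gives both upper bounds.

\emph{Step 4: lower bounds.} Partition $\Sigma\times\Sigma$ according to the first $n_j$ symbols of the $j$-code. An atom determines the prefix $w$ of $\omega$ of length $n_j$. It also determines $e_l$ whenever $1\le l<n_j$ and $[\sigma^lw]\subset U_j$. So for $i\le j$ its measure is at most $\nu_p([w])\,2^{1-N_{U_i}(w)}$.

By \eqref{eq:gap} and \eqref{eq:close}, the $\pi$-images of distinct atoms are at least $g_j\lambda^{n_j}/3$ apart. Hence no element of $\D_{m_j}$ meets two of them, where $m_j:=5n_j+\lceil\log(4/g_j)\rceil$. It follows that
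\begin{align*}
\sum_{Q\in\D_{m_j}}\varrho(Q)^{1-s}&\ge2^{(n_j-1)s}\sum_{|w|=n_j}2^{-n_j+sN_{U_i}(w)},\\
H(\varrho_p,\D_{m_j})&\ge n_jH(p)-1+\sum_{|w|=n_j}\nu_p([w])N_{U_i}(w).
\end{align*}
We have $m_j/n_j\to5$. The limit defining $\beta_\varrho$ and the limit \eqref{eq:ent} both exist, so they may be computed along $(m_j)$. Letting $j\to\infty$ and then $i\to\infty$ gives the lower bounds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:smooth}]
The function $\Psi(s):=5b(1-s)-s$ satisfies the assumptions of Proposition \ref{prop:flex}, and $(1+\rho_0)/5=-b'(1-)$. Apply Proposition \ref{prop:real} to the resulting set $U$. This gives (1), as well as
\[
\dim_H\varrho=\frac{1+\nu(U)}5<\frac{1+\rho_0}5\le\limsup_{p\to1/2}\dim_H\varrho_p .
\]
Assertions (2) and (3) follow, using \eqref{eq:right}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:dense}]
Enumerate $F$ as $x_1,x_2,\dots$ and apply Theorem \ref{thm:smooth} to
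\[
b(q):=\frac{1-q}4+\frac18\sum_i2^{-i}\max\{x_i-q,0\}.
\]
This function is non-differentiable in $(0,1)$ exactly on $F$, which proves the first assertion. The map $q\mapsto b(q)/q$ is a decreasing homeomorphism from $(0,1)$ onto $(0,\infty)$. Its one-sided derivatives are finite and non-zero, and they differ on $F$. Its inverse $r\mapsto q_r$ is thus non-differentiable on the image of $F$. By \eqref{eq:quant} we have $q_r=D_r/(r+D_r)$, so the same holds for $r\mapsto D_r$.
\end{proof}

\subsection{Self-similar measures in the plane}

Fix $m\ge2$, put $k:=4m$, and let $P_1,\dots,P_m$ be distinct odd primes. Set $V:=P_1\cdots P_m$ and $\varepsilon:=\sum1/P_i$, and assume $\varepsilon\le1$. We use an alphabet $\A=\{0\}\cup\A_1\cup\dots\cup\A_m$ with $\#\A_i=K_i$, and a positive probability vector $(p_0,\dots,p_m)$. Each letter $a$ carries a ratio $\lambda(a)=u(a)/v(a)\le1/2$, a weight $p(a)$ and a random integer digit, as follows.
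\begin{itemize}
\item For $a\in\A_i$ we have $u(a)=P_i^k$, $v(a)=M_i$ with $M_i$ a power of two, and $p(a)=p_i/K_i$. The digit is uniform on $\{0,\dots,M_i-1\}$. We write $\lambda_i:=P_i^k/M_i$.
\item For $a=0$ we have $u(0)=1$, $v(0)=V$ and $p(0)=p_0$. The digit is a sum of $m$ independent variables, the $i$-th being uniform on $\{0,\dots,V/P_i-1\}$.
\end{itemize}
The digit of the letter $0$ takes at most $\varepsilon V$ values. Nevertheless it is uniformly distributed modulo each $V/P_i$.

Assume $\sum_a\lambda(a)<1$, and choose rational numbers $e(a)$ for which the intervals $[e(a),e(a)+\lambda(a)]\subset[0,1]$ are disjoint. Let $\varrho$ be the self-similar measure of the homotheties
\[
T_{a,j}(x,y):=\Big(\frac{u(a)x+j}{v(a)},\ \lambda(a)y+e(a)\Big).
\]
Here $j$ runs over the possible digits of $a$, and $T_{a,j}$ has weight $p(a)$ times the probability of $j$. These maps send $[0,2]\times[0,1]$ into itself. We extend $\lambda(\cdot)$ and $p(\cdot)$ multiplicatively to words over $\A$.

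For a word $\omega=a_1\dots a_L$, consider $T_{a_1,j_1}\circ\dots\circ T_{a_L,j_L}$ with independent random digits. Its first coordinate has the form $x\mapsto\lambda(\omega)(x+X_\omega)$. Let $\varrho_\omega$ be the expected image of $\varrho$ under this random map.

We attach to $\omega$ a \emph{state} $R(\omega)\in\N_0^m$, starting from $R(\varnothing)=0$. Appending a letter of $\A_i$ adds $k$ to $R_i$. Appending the letter $0$ replaces every $R_i$ by $\max\{R_i-1,0\}$. An occurrence of the letter $0$ is a \emph{failure} if the state preceding it is $0$, and $f(\omega)$ denotes the number of failures in $\omega$. The gap left by the digits of the letter $0$ will be filled as soon as \emph{at least one} coordinate of the state is positive. This choice between $m$ alternatives is what produces $m$ phases.

Let $\Gamma_n$ be the set of words $\omega$ with $\lambda(\omega)\le2^{-n}$ for which no proper prefix has this property. Constants $C$ below may depend on the system and on $q$, but not on $n$ or $\omega$.

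\begin{lem}\label{lem:fibre}
Let $0<q<1$, $\kappa:=(3\varepsilon)^{1-q}$ and $\omega\in\Gamma_n$. Then
\[
\sum_{Q\in\D_n}\varrho_\omega(Q)^q\le C\,2^{n(1-q)}\kappa^{f(\omega)} .
\]
If $f(\omega)=0$, the sum is at least $C^{-1}2^{n(1-q)}$.
\end{lem}

\begin{proof}
For any word $\omega$, put $N_\omega:=\prod P_i^{R_i(\omega)}$ and $Y_\omega:=N_\omega X_\omega$. We claim that $Y_\omega$ is an integer and that
\begin{equation}\label{eq:atom}
\max_y\PP(Y_\omega=y)\le\lambda(\omega)/N_\omega\qquad\text{if }f(\omega)=0 .
\end{equation}
We argue by induction, using $X_{\omega a}=(v(a)X_\omega+j)/u(a)$.

For $a\in\A_i$ we have $Y_{\omega a}=M_iY_\omega+N_\omega j$. As $N_\omega$ is odd, the value of $Y_{\omega a}$ determines $j$ and then $Y_\omega$. The maximum in \eqref{eq:atom} is therefore divided by $M_i$, and so is the right-hand side.

For $a=0$, let $g:=\gcd(V,N_\omega)$. Then $N_{\omega0}=N_\omega/g$ is coprime to $V/g$, and $Y_{\omega0}=(V/g)Y_\omega+N_{\omega0}\,j$. The value of $Y_{\omega0}$ determines $j$ modulo $V/g$, and together with $j$ it determines $Y_\omega$. If this letter is not a failure, then $V/g$ divides some $V/P_i$, so $j$ is uniform modulo $V/g$. The bound is then multiplied by $g/V$, as required. This proves the claim.

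Let $\omega\in\Gamma_n$ have no failure. An interval of length $2^{-n}/\lambda(\omega)$ contains at most $2^{-n}N_\omega/\lambda(\omega)+1$ points of $N_\omega^{-1}\mathbb Z$. By \eqref{eq:atom}, $\varrho_\omega(Q)\le2^{1-n}$ for all $Q\in\D_n$. This gives the lower bound.

In general, write $\omega=\omega^10\,\omega^20\cdots\omega^f0\,\omega^{f+1}$, where the displayed letters $0$ are the failures. For $l\le f$ we have $R(\omega^l)=0$. So $X_{\omega^l}$ is an integer in $[0,2/\lambda(\omega^l)]$, and it takes at most $3/\lambda(\omega^l)$ values. Hence the word $\omega^l0$ gives rise to at most $3\varepsilon/\lambda(\omega^l0)$ different maps. Put $\omega':=\omega^10\cdots\omega^f0$. The support of $\varrho_\omega$ is covered by at most $(3\varepsilon)^f/\lambda(\omega')$ rectangles of width $2\lambda(\omega')$ and height $\lambda(\omega)$. Since $\lambda(\omega')\ge\lambda(\omega)\ge C^{-1}2^{-n}$, the support meets at most $C2^n(3\varepsilon)^f$ elements of $\D_n$. Now apply \eqref{eq:conc}.
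\end{proof}

For $q\in(0,1)$ and $\gamma\in\R$, put $w(\omega):=p(\omega)^q\lambda(\omega)^\gamma$ and
\[
w_0:=w(0),\qquad w_i:=\sum_{a\in\A_i}w(a)=K_i^{1-q}p_i^q\lambda_i^\gamma,\qquad A:=\sum_{i=1}^mw_i,\qquad w_*:=\max_{1\le i\le m}w_i .
\]
The function
\[
\Theta(q,\gamma):=A+\inf_{z\ge1}\big\{w_*(z^k-1)+w_0/z\big\}
\]
is continuous. It decreases strictly from $\infty$ to $0$ as $\gamma$ increases. If $w_0>kw_*$, the infimum is attained at the point $z>1$ with $kw_*z^k=w_0/z$. In this case
\begin{equation}\label{eq:Theta}
\Theta=A-w_*+c_k(w_*w_0^k)^{1/(k+1)},\qquad c_k:=(k+1)k^{-k/(k+1)} .
\end{equation}

\begin{prop}\label{prop:formula}
If $\Theta(q,\gamma)=1$ and $2\le w_0\le1/(2\kappa)$, then $\beta_\varrho(q)=1-q+\gamma$.
\end{prop}

\begin{proof}
Let $z$ be the minimizer. As $w_0/z\le1$, we have $z\ge2$. Hence
\begin{equation}\label{eq:z}
w_*z^k+\frac{w_0}z+A-w_*=1,\qquad kw_*z^k=\frac{w_0}z,\qquad w_*z^k\le\frac1{k+1}.
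\end{equation}
We have $\varrho=\sum_{\omega\in\Gamma_n}p(\omega)\varrho_\omega$. The $\varrho_\omega$ are supported in disjoint horizontal strips of height comparable to $2^{-n}$. So every $Q\in\D_n$ meets at most $C$ of these strips. By \eqref{eq:conc} and Lemma \ref{lem:fibre},
\begin{equation}\label{eq:sandwich}
C^{-1}\sum_{\omega\in\Gamma_n,\ f(\omega)=0}w(\omega)\le2^{-n(1-q+\gamma)}\sum_{Q\in\D_n}\varrho(Q)^q\le C\sum_{\omega\in\Gamma_n}w(\omega)\kappa^{f(\omega)} .
\end{equation}

For the upper bound, set
\[
h(R):=\frac12+\sum_{i=1}^m(z^{R_i}-1),\qquad G(\omega):=w(\omega)\,\kappa^{f(\omega)}\,h(R(\omega)).
\]
We show that $\sum_aG(\omega a)\le G(\omega)$. Write $R=R(\omega)$. If $R=0$, then by \eqref{eq:z},
\[
\frac{\sum_aG(\omega a)}{w(\omega)\kappa^{f(\omega)}}=\frac{\kappa w_0}2+\sum_{i=1}^mw_i\Big(z^k-\frac12\Big)\le\frac14+\frac m{k+1}\le h(0).
\]
Now let $R\ne0$, so that the next letter is not a failure. Put $E:=w_0+A-1\ge1$. For a coordinate with $R_i\ge1$, the first identity in \eqref{eq:z} and $w_i\le w_*$ give
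\[
\sum_aw(a)\big(z^{R_i(\omega a)}-1\big)\le z^{R_i}-1-E .
\]
For a coordinate with $R_i=0$, the same sum equals $w_i(z^k-1)\le1/(k+1)$. At least one coordinate is positive, and therefore
\[
\sum_aw(a)h(R(\omega a))\le h(R)+\frac E2-E+\frac m{k+1}\le h(R).
\]
Iterating along the finite tree with leaves $\Gamma_n$, we find $\sum_{\omega\in\Gamma_n}G(\omega)\le G(\varnothing)=1/2$. Since $h\ge1/2$, the last sum in \eqref{eq:sandwich} is at most $1$.

For the lower bound, choose $i$ with $w_i=w_*$. Put $\Delta(a):=k$ on $\A_i$, $\Delta(0):=-1$ and $\Delta(a):=0$ otherwise, and extend $\Delta$ additively to words. Then $R_i(\omega)\ge\Delta(\omega)$. By \eqref{eq:z}, the numbers $w(a)z^{\Delta(a)}$ form a probability vector under which $\Delta$ has mean zero.

Draw letters independently from this distribution, and let $\ell:=\lceil n^{2/3}\rceil$. Consider the event that the first $\ell$ letters lie in $\A_i$ and that the partial sums of $\Delta$ over the following $n$ letters stay in $[-\ell,\ell]$. By Kolmogorov's inequality, it has probability at least $(w_*z^k)^\ell/2$ for large $n$. For such $n$, the words of $\Gamma_n$ have length between $\ell$ and $n$. On this event, the prefix $\omega\in\Gamma_n$ has no failure and satisfies $\Delta(\omega)\le(k+1)\ell$. Thus the first sum in \eqref{eq:sandwich} is at least
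\[
z^{-(k+1)\ell}(w_*z^k)^\ell/2=2^{-o(n)} .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:plane}]
Let $J=[q_-,q_+]$ and $F=\{q_1<\dots<q_{m-1}\}$. Put $c:=\min\{q_-,1-q_+\}/(2m)$ and
\[
\ell_i(q):=-cq+c^2\sum_{j=i}^{m-1}(q_j-q)\quad(1\le i\le m),\qquad\ell:=\max_i\ell_i .
\]
Then $0\le\ell_i(0)<1$ and $\ell_i(1)<0$. On $J$ we have $-c\le\ell\le-cq_-/2$.

Let $t$ be large. Choose distinct primes $P_i\in[t,2t]$ and powers of two $M_i$ with $\lambda_i\in(1/(2t),1/t]$. Set
\[
K_i:=\lceil t^{\ell_i(0)}\rceil,\qquad p_i:=t^{\ell_i(1)}2^{x_i},\qquad p_0:=1-\sum_{i=1}^mp_i .
\]
Here $x_m:=0$, and $x=(x_1,\dots,x_{m-1})$ ranges over the cube $\mathcal K:=[-2m/q_-,2m/q_-]^{m-1}$. As $t\to\infty$, we have $p_0\to1$, $\varepsilon\le m/t$ and $\sum_a\lambda(a)\to0$. So the construction above applies.

\emph{Step 1: the formula holds on $J$.} All estimates are uniform in $q\in J$, $x\in\mathcal K$ and bounded $\gamma$. Up to bounded factors, $w_0$ equals $t^{-m\gamma}$ and $w_*$ equals $t^{\ell(q)-\gamma}$. Let $\gamma(q)$ be the solution of $\Theta(q,\gamma)=1$; it depends continuously on $(q,x)$.

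At $\gamma=\ell(q)/(1+km)\pm\delta$, with $\delta>0$ small and fixed, we have $w_0\to\infty$ and $A\to0$. Moreover, $w_*w_0^k$ is comparable to $t^{\mp\delta(1+km)}$. By \eqref{eq:Theta}, $\Theta$ tends to $0$ for the upper sign and to $\infty$ for the lower sign. Hence
\[
\gamma(q)\to\ell(q)/(1+km)\qquad(t\to\infty).
\]
At $\gamma=\gamma(q)$ we therefore have $w_0\to\infty$ and $w_*\to0$. Also, $\kappa w_0=O(t^{-(1-q)-m\gamma(q)})\to0$, because $m|\ell(q)|/(1+km)\le c<1-q_+$. For large $t$, Proposition \ref{prop:formula} now gives
\[
\beta_\varrho(q)=1-q+\gamma(q)\qquad(q\in J).
\]
Since $\beta_\varrho$ is convex and non-increasing with values in $[0,2]$ on $(0,1]$, the function $\gamma$ is Lipschitz on $J$ with constant $1+2/q_-$.

\emph{Step 2: placing the crossings.} From now on the $w_i$ are evaluated at $(q,\gamma(q))$. For $1\le i<m$ we have
\begin{equation}\label{eq:cross}
\log\frac{w_i}{w_{i+1}}=c^2(q_i-q)\log t+q(x_i-x_{i+1})+E_i(q,x),
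\end{equation}
where
\[
E_i(q,x):=(1-q)\log\frac{K_i\,t^{-\ell_i(0)}}{K_{i+1}\,t^{-\ell_{i+1}(0)}}+\gamma(q)\log\frac{\lambda_i}{\lambda_{i+1}} .
\]
For large $t$ we have $|E_i|\le2$, and $E_i$ is Lipschitz in $q$ with a constant independent of $t$. Fix $t$ so large that all difference quotients of \eqref{eq:cross} on $J$ are at most $-1$. The continuous map
\[
x\mapsto\Big(-\sum_{j=i}^{m-1}E_j(q_j,x)/q_j\Big)_{1\le i<m}
\]
sends $\mathcal K$ into itself. By Brouwer's theorem it has a fixed point, which we take as $x$. Then \eqref{eq:cross} vanishes at $q=q_i$. It follows that $w_i$ is the unique maximal weight on $(q_{i-1},q_i)$, where $q_0:=q_-$ and $q_m:=q_+$. On this interval $\gamma$ is real analytic, by \eqref{eq:Theta} and the implicit function theorem.

\emph{Step 3: non-differentiability.} Suppose that $\gamma$ is differentiable at $q_i$ for some $1\le i<m$. Then so are $w_0,\dots,w_m$ and $A$. The partial derivative of \eqref{eq:Theta} with respect to $w_*$, for fixed $A$ and $w_0$, is $z^k-1>0$. The equation $\Theta=1$ thus shows that $w_*$ is differentiable at $q_i$. Near $q_i$, however, $w_*=\max\{w_i,w_{i+1}\}$. These two functions agree at $q_i$, and they have different derivatives there by \eqref{eq:cross}. This is a contradiction.
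\end{proof}

\subsection{Bernoulli convolutions}

The polynomial $P$ has been chosen so that $1/\lambda$ has a Galois conjugate much closer to $1/2$ than $\lambda$ itself. The next lemma shows that exact overlaps are then rare on average.

\begin{lem}\label{lem:coll}
Let $\zeta=(1+t)/2$ with $0<t\le1/100$. Let $\epsilon_0,\epsilon_1,\dots$ be independent, taking the values $-1,0,1$ with probabilities $\frac14,\frac12,\frac14$. Then
\[
\PP\Big(\sum_{l<L}\epsilon_l\zeta^l=0\Big)\le\Big(\frac12+18t\Big)^L .
\]
\end{lem}

\begin{proof}
Put $r_0:=0$ and $r_{l+1}:=r_l/\zeta+\epsilon_l$. On the event in question, $r_L=0$ and $|r_l|\le R:=\zeta/(1-\zeta)$ for all $l\le L$. Note that $1<R<1.1$.

The $1$-Lipschitz function $h(r):=\max\{1-|r|,0\}$ satisfies $\E\,h(2r+\epsilon_0)=h(r)/2$. Let $\eta:=9t$ and $f:=h+\eta\one_{[-R,R]}$. For $|r|\le R$ we have $|r/\zeta-2r|\le2Rt\le\eta/4$. Therefore
\[
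\E f(r/\zeta+\epsilon_0)\le h(r)/2+\eta/4+\eta\,\PP(|r/\zeta+\epsilon_0|\le R).
\]
If $|r|\ge0.6$, then $|r|/\zeta>R$. The last probability is then at most $1/4$, and the right-hand side is at most $f(r)/2$. If $|r|<0.6$, then $f(r)\ge0.4$, and the right-hand side is at most $f(r)/2+3\eta/4\le(1/2+2\eta)f(r)$. Iterating, we obtain
\[
\E\big[f(r_L)\,;\ |r_l|\le R\text{ for all }l\le L\big]\le(1/2+2\eta)^Lf(0),
\]
and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:BC}]
All $n+1$ coefficients of $P$ are odd, and $n+1$ is a power of two. Hence $P(x+1)\equiv x^n$ modulo $2$. In addition, $P(1)=2k-2\equiv2$ modulo $4$. By Eisenstein's criterion, $P$ is irreducible.

Put $k':=3k-2$ and $g_h(y):=1-2y+2y^{h+1}-2y^n+y^{n+1}$. Summing geometric series gives
\[
(1-y)\,y^nP(1/y)=g_k(y),\qquad-(1-y)P(y)=g_{k'}(y).
\]
Let $h\in\{k,k'\}$, so that $8\le h\le n-3$, and write $y=(1+t)/2$. At $t=2^{-h-1}$ we have $g_h(y)>-t+2y^{h+1}(1-y^2)>0$. At $t=2^{1-h}$ we have $g_h(y)<-t+2^{-h}(1+t)^{h+1}<0$. So there are $\lambda$ and $\zeta$ with $P(1/\lambda)=P(\zeta)=0$ and
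\[
2^{-k-1}<2\lambda-1<2^{1-k},\qquad0<2\zeta-1<2^{1-k'} .
\]

The numbers $1/\lambda$ and $\zeta$ are conjugate. Hence $\sum_{l<L}\epsilon_l\lambda^l=0$ if and only if $\sum_{l<L}\epsilon_{L-1-l}\,\zeta^l=0$. In the notation of Theorem \ref{thm:Sh}, Lemma \ref{lem:coll} yields
\[
\sum_y\PP(Y_L=y)^2=\PP\Big(\sum_{l<L}\epsilon_l\lambda^l=0\Big)\le\Big(\frac12+18(2\zeta-1)\Big)^L .
\]
As $k'-k\ge14$, we have $36(2\zeta-1)<2\lambda-1$. The base on the right is thus smaller than $\lambda$, and $\tau_\lambda(2)<-1$.

On the other hand, the relation $P(1/\lambda)=0$ provides two different $0$--$1$ words of length $4k$ with the same value of $Y_{4k}$. Concatenating them, we get $\max_y\PP(Y_{4kL}=y)\ge2^{-(4k-1)L}$. Hence $\tau_\lambda(q)\ge-aq$, where
\[
a:=\frac{1-1/(4k)}{\log(1/\lambda)}<1 .
\]
The last inequality holds because $\log(1/\lambda)\ge1-2(2\lambda-1)>1-2^{2-k}>1-1/(4k)$.

The convex function $\tau_\lambda(q)+q-1$ therefore vanishes at $1$, is negative at $2$ and tends to infinity. It has exactly one further zero $q_*>2$, and its right derivative there is positive. By Theorem \ref{thm:Sh}, $\beta_{\mu_\lambda}(q)=1-q$ on $[1,q_*]$ and $\beta'_{\mu_\lambda}(q_*+)>-1$.
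\end{proof}

\begin{thebibliography}{99}

\bibitem{BF13} J. Barral and D.-J. Feng, Multifractal formalism for almost all self-affine measures, \emph{Comm. Math. Phys.} 318 (2013).

\bibitem{BF21} J. Barral and D.-J. Feng, On multifractal formalism for self-similar measures with overlaps, \emph{Math. Z.} 298 (2021); arXiv:2002.02319.

\bibitem{CM} R. Cawley and R. D. Mauldin, Multifractal decompositions of Moran fractals, \emph{Adv. Math.} 92 (1992).

\bibitem{Fe03} D.-J. Feng, Smoothness of the $L^q$-spectrum of self-similar measures with overlaps, \emph{J. London Math. Soc.} 68 (2003).

\bibitem{Fe05} D.-J. Feng, The limited Rademacher functions and Bernoulli convolutions associated with Pisot numbers, \emph{Adv. Math.} 195 (2005).

\bibitem{Fe07} D.-J. Feng, Gibbs properties of self-conformal measures and the multifractal formalism, \emph{Ergodic Theory Dynam. Systems} 27 (2007).

\bibitem{Fe12} D.-J. Feng, Multifractal analysis of Bernoulli convolutions associated with Salem numbers, \emph{Adv. Math.} 229 (2012); arXiv:1111.2414.

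\bibitem{FH} D.-J. Feng and H. Hu, Dimension theory of iterated function systems, \emph{Comm. Pure Appl. Math.} 62 (2009).

\bibitem{FW} D.-J. Feng and Y. Wang, Bernoulli convolutions associated with certain non-Pisot numbers, \emph{Adv. Math.} 187 (2004).

\bibitem{Ga} A. M. Garsia, Arithmetic properties of Bernoulli convolutions, \emph{Trans. Amer. Math. Soc.} 102 (1962).

\bibitem{Ho} F. Hofbauer, Examples for the nonuniqueness of the equilibrium state, \emph{Trans. Amer. Math. Soc.} 228 (1977).

\bibitem{KN} M. Kesseb\"ohmer and A. Niemann, Spectral asymptotics of Kre\u{\i}n--Feller operators for weak Gibbs measures on self-conformal fractals with overlaps, \emph{Adv. Math.} 403 (2022); arXiv:2107.02616.

\bibitem{KNZ} M. Kesseb\"ohmer, A. Niemann and S. Zhu, Quantization dimensions of compactly supported probability measures via R\'enyi dimensions, \emph{Trans. Amer. Math. Soc.} 376 (2023).

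\bibitem{KK} S. Kittle and C. Kogler, The exact overlaps conjecture for self-similar measures on the real line, arXiv:2610.10511.

\bibitem{KQ} T. Kucherenko and A. Quas, Flexibility of the pressure function, \emph{Comm. Math. Phys.} 395 (2022).

\bibitem{KQW} T. Kucherenko, A. Quas and C. Wolf, Multiple phase transitions on compact symbolic systems, \emph{Adv. Math.} 385 (2021).

\bibitem{LN} K.-S. Lau and S.-M. Ngai, Multifractal measures and a weak separation condition, \emph{Adv. Math.} 141 (1999).

\bibitem{OA} OpenAI, The entropy-rate dimension formula for self-similar measures on the line, preprint, 2026.

\bibitem{Pa} N. Patzschke, Self-conformal multifractal measures, \emph{Adv. in Appl. Math.} 19 (1997).

\bibitem{PS} Y. Peres and B. Solomyak, Existence of $L^q$ dimensions and entropy dimension for self-conformal measures, \emph{Indiana Univ. Math. J.} 49 (2000).

\bibitem{Sh} P. Shmerkin, On Furstenberg's intersection conjecture, self-similar measures, and the $L^q$ norms of convolutions, \emph{Ann. of Math.} 189 (2019).

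\bibitem{SS} P. Shmerkin and B. Solomyak, Absolute continuity of self-similar measures, their projections and convolutions, \emph{Trans. Amer. Math. Soc.} 368 (2016).

\bibitem{Te} B. Testud, Phase transitions for the multifractal analysis of self-similar measures, \emph{Nonlinearity} 19 (2006).

\end{thebibliography}

\end{document}
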